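\documentclass[12pt]{amsart}

\usepackage{amssymb,times}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\def \C {{\mathbb C}}
\def \R {{\mathbb R}}
\def \Z {{\mathbb Z}}
\def \RE {\operatorname{Re}}
\def \IM {\operatorname{Im}}

\begin{document}

\title{Escape of vortices of one sign on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Point vortices of one sign on a cylinder (periodic strip) stay in a bounded band if there are at most 3 of them. If there are 4 or more, with identical or generic vorticities, then on every energy level one of them can escape to infinity, by an Arnold diffusion that goes on for infinite time. The escape is logarithmic in time, and no motion spreads at a faster order.
\end{abstract}

\maketitle

\section{Introduction}

A periodic row of point vortices of one sign is the classical model of a shear layer, and its instability is a textbook calculation \cite[art.~156]{Lamb}, \cite{Aref95}. Much less is known about what the layer does afterwards. If the spatial period is held fixed, the layer is a system of vortices $z_1,\ldots,z_N$ with vorticities $\Gamma_1,\ldots,\Gamma_N>0$ on the cylinder $\C/2\pi\Z$, as in the work of Montaldi, Souli\`ere and Tokieda \cite{MST}. The first question about its long-term behavior is whether its thickness stays bounded.

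On the plane the corresponding question is easy. The first integral $\sum\Gamma_k|z_k|^2$ prevents vortices of one sign from going far, and the energy then prevents them from coming close \cite[chap.~4]{MP}. But this integral comes from rotations, which a cylinder lacks. The integrals that survive leave a loophole. The energy decreases when vortices separate vertically and increases when they approach one another, so some might recede to infinity while others collapse. We shall see that this does happen. We call a motion {\it bounded\/} if it stays in a compact band of the cylinder, and say that it {\it escapes\/} if the height of some vortex tends to $\pm\infty$ as $t\to+\infty$.

The equilibria of vortices of one sign on a cylinder were classified in \cite{MST}, and the motion of 3 vortices whose vorticities sum to zero was described in \cite{ArefStremler}. The paper \cite{MST} also proposed creating new motions by splitting vortices into tight clusters. Clusters give rise to quasi-periodic and periodic motions \cite{Khanin}, \cite{Lim}, \cite{Gebhard} and to long-time stability \cite{IbrahimShen}, all of which concern bounded motions. For the Euler equation on a cylinder, Choi and Denisov \cite{ChoiDenisov} proved that the support of a bounded nonnegative vorticity grows at most like $t^{1/3}\log^2t$; see also \cite{ButtaCavallaro}. No unbounded motion of point vortices of one sign on a cylinder seems to be known.

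In this paper we prove that the thickness is always $O(\log t)$, and that it is bounded when $N\leqslant3$ (section~2). The main result (section~3) is that for every $N\geqslant4$, for identical vorticities and for an open dense set of vorticities of full measure, every energy level carries a motion in which one vortex escapes like $\log t$ while three others collapse to a point. The height of the escaping vortex can even be made to follow any prescribed path that is high enough and slow enough. For these vorticities, therefore, {\it all motions are bounded if and only if $N\leqslant3$}. The proof occupies sections 4 and 5. It leaves a null set of vorticities undecided.

The mechanism is a form of Arnold diffusion \cite{Arnold}, related to Mather's unbounded acceleration of periodically forced geodesic flows \cite{BT}, \cite{DLS}. The idea of gaining energy by switching between two fast regimes in step with a slow parameter is taken from Gelfreich and Turaev \cite{GT}. For diffusion in restricted problems of celestial mechanics, see \cite{Xue}, \cite{GPS}. Our tools are the separatrix map \cite{Treschev} and the Melnikov integral, the latter applied to vortices in \cite{Ziglin}, \cite{KC}. What is particular here is that the system is autonomous, has no adjustable parameter, and must be controlled for infinite time. During this time the splitting of separatrices and the forcing both fade to zero, and the remaining vortices have to be balanced on an unstable equilibrium.

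\section{Hamiltonian formalism and confinement}

All vorticities are positive, and $\Gamma=\sum\Gamma_k$. We write $z_k=x_k+iy_k$ and $z_{kl}=z_k-z_l$. Up to an additive constant and a change of the unit of time, the Hamiltonian and the equations $\Gamma_k\dot z_k=-2i\,\partial H/\partial\overline z_k$ are \cite[section~2]{MST}
\begin{equation}\label{motion}
H=-\sum_{k<l}\Gamma_k\Gamma_l\log\Bigl|2\sin\frac{z_{kl}}2\Bigr|,\qquad
\dot{\overline z}_k=-\frac i2\sum_{l\neq k}\Gamma_l\cot\frac{z_{kl}}2 .
\end{equation}
They are invariant under translations and under $z\mapsto-z$. The bracket $\{F,G\}$ is the derivative of $F$ along the flow of $G$. At short and at long range we use
\begin{equation}\label{green}
\log\Bigl|2\sin\frac z2\Bigr|=\log|z|-\frac{\RE z^2}{24}+O(|z|^4),\qquad
\log\Bigl|2\sin\frac z2\Bigr|=\frac y2+\log|1-e^{iz}| .
\end{equation}

\begin{Theorem}\label{upper}
Every motion is defined for all time and satisfies
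$$
|y_k(t)|\leqslant\frac{\Gamma-\Gamma_k}{2\min_l\Gamma_l}\,\log(2+|t|)+C,
$$
where $C$ depends only on the vorticities and on $\max_l|y_l(0)|$.
\end{Theorem}

\begin{proof}
We borrow a device of Graf's from scattering theory \cite{Graf}. Fix $t_0>0$ and put $\ell=\log(2+t_0)$, $b=\ell/(2\min\Gamma_l)$. For $J\subset\{1,\ldots,N\}$ let $\Gamma_J=\sum_{k\in J}\Gamma_k$, and set
$$
\Psi=\max_J\Bigl(\sum_{k\in J}\Gamma_ky_k-b\,\Gamma_J(\Gamma-\Gamma_J)\Bigr).
$$
Let $J$ attain the maximum, and let $k\in J$, $l\notin J$. Comparing $J$ with $J\setminus\{k\}$ and with $J\cup\{l\}$ gives
$$
y_k\geqslant b(\Gamma-2\Gamma_J+\Gamma_k),\qquad y_l\leqslant b(\Gamma-2\Gamma_J-\Gamma_l),
$$
whence $y_{kl}\geqslant\ell$. The interactions within $J$ cancel, so
$$
\frac d{dt}\sum_{k\in J}\Gamma_ky_k=\frac12\sum_{k\in J,\,l\notin J}
\frac{\Gamma_k\Gamma_l\sin x_{kl}}{\cosh y_{kl}-\cos x_{kl}}=O(e^{-\ell}).
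$$
Thus $|\dot\Psi|\leqslant C/(2+t_0)$ almost everywhere, and $\Psi\leqslant\sum\Gamma_k|y_k(0)|+C$ for $|t|\leqslant t_0$. Taking $J=\{k\}$ bounds $y_k$ from above, and $z\mapsto-z$ bounds it from below. While the heights are bounded every term of $H$ is bounded below, so conservation of $H$ excludes collisions.
\end{proof}

\begin{Theorem}\label{three}
If $N\leqslant3$, every motion is bounded.
\end{Theorem}

We use Moser's small twist theorem \cite[Theorem~3]{Moser}. Given a smooth function $\alpha$ on $[0,1]$ with $\alpha'\neq0$, there exist $k$ and $\delta>0$ with the following property for all $0<\gamma\leqslant1$. If a map of the annulus
$$
(X,r)\mapsto\bigl(X+\gamma\alpha(r)+\gamma f_1,\ r+\gamma f_2\bigr),\qquad \|f_1\|_{C^k}+\|f_2\|_{C^k}<\delta,
$$
is such that every closed graph $r=r(X)$ meets its image, then it has an invariant closed graph.

\begin{proof}
Since $\sum\Gamma_ky_k$ is conserved, it suffices to bound the differences of heights. For $N=2$ the energy does this. Let $N=3$ and fix the energy. If two heights differ by much, one term of $H$ is very negative, so two vortices are very close. By symmetry we may suppose that these are $z_1,z_2$ and that $z_3$ is far above them. Let $z_{12}=\sqrt I e^{i\phi}$, and let $Z=X+iY$ be the position of $z_3$ relative to the center of vorticity of the pair. By (\ref{green}),
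$$
H=-\tfrac12\Gamma_1\Gamma_2\log I-\tfrac12\Gamma_3(\Gamma_1+\Gamma_2)Y+\RE\Phi(z_{12},e^{iZ}),
$$
with $\Phi$ holomorphic and vanishing at the origin. Hence, modulo translations, this end of the energy level has coordinates $(\phi,X,Y)$, and on it $I=c\,e^{-\beta Y}(1+o(1))$ for some constants $c,\beta>0$. Moreover
$$
I\dot\phi=\Gamma_1+\Gamma_2+o(1),\qquad \dot Z=-\Gamma/2+o(1).
$$
The remainders tend to $0$ with all their derivatives as $Y\to\infty$.

Put $Y=Y_1+r$ and $\gamma=e^{-\beta Y_1}$. For large $Y_1$ the return map to $\phi=0$ has the form in Moser's theorem, with $\alpha(r)=-c'e^{-\beta r}$, $c'>0$. The reduced symplectic form has a primitive $c_1I\,d\phi+c_2Y\,dX$, so the return map preserves $\oint Y\,dX$, and every closed graph meets its image. An invariant graph sweeps out an invariant torus, which cuts off the end. As $Y_1$ is arbitrarily large, no motion can go out to infinity.
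\end{proof}

\begin{Remark}
For any $N$, consider the invariant region where $|H|$ and $|\sum\Gamma_ky_k|$ are at most a given constant. Its configurations of thickness about $n$ contain two vortices at distance $O(e^{-cn})$, so the region has finite volume. By Poincar\'e's recurrence theorem the escaping motions have measure zero.
\end{Remark}

\section{Unbounded motions}

From now on $N\geqslant4$ and $\Gamma_1\leqslant\cdots\leqslant\Gamma_N$. The 3 weakest vortices will form a tight {\it cluster}, with center of vorticity $z_0$ and total vorticity $\Gamma_0=\Gamma_1+\Gamma_2+\Gamma_3$. We write $z_k=z_0+\xi_k$ for $k\leqslant3$, and call $z_0,z_4,\ldots,z_N$ the {\it parents}. All parents but the last form the {\it row}, indexed by $R=\{0,4,\ldots,N-1\}$, of total vorticity $\Gamma_R=\Gamma-\Gamma_N$.

By \cite[Theorem~2]{MST} the row, left to itself, has exactly one equilibrium on the real circle with $0=a_0<a_4<\cdots<a_{N-1}<2\pi$. Near a translate of it we write
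$$
z_k=z_*+a_k+\zeta_k\quad(k\in R),\qquad\sum_{k\in R}\Gamma_k\zeta_k=0,\qquad z_N-z_*=Z=X+iY .
$$
So $Y$ is the height of the strongest vortex above the row. When $N=4$ the row is the cluster alone and the variables $\zeta$ are absent. Put
$$
L=\Gamma_1\Gamma_2+\Gamma_1\Gamma_3+\Gamma_2\Gamma_3,\qquad\beta=\Gamma_N\Gamma_R/L .
$$

\begin{Theorem}\label{main}
Let $N\geqslant4$. The following holds for identical vorticities, and for an open dense set of vorticities of full measure. For every $E\in\R$ there exist $Y_*,c>0$ such that, given any $C^1$ function $f:[0,\infty)\to[Y_*,\infty)$ with
\begin{equation}\label{slow}
|\dot f|\leqslant c\,e^{-(1+\beta)f}/f,
\end{equation}
there is a motion of energy $E$ satisfying
$$
|Y(t)-f(t)|\leqslant1\qquad\text{for all }t\geqslant0 .
$$
Along this motion $\zeta=O(e^{-Y})$, and the mutual distances of $z_1,z_2,z_3$ lie between constant multiples of $e^{-\beta Y/2}$.
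\end{Theorem}

Taking $f$ increasing, with equality in (\ref{slow}), we get an escaping motion with
$$
Y(t)=\frac{\log t-\log\log t}{1+\beta}+O(1).
$$
The order of growth in Theorem~\ref{upper} is therefore attained. For identical vortices $Y\sim\frac3{N+2}\log t$, and when $N=4$ the cluster collapses like $(\log t/t)^{1/4}$. Other choices of $f$ give slower escapes, and oscillatory motions with $\liminf Y<\limsup Y=\infty$. A decreasing $f$ gives a cluster which starts as tight as we please and swells to a size independent of its initial one.

The idea of the proof is as follows. We keep the shape of the cluster near a separatrix loop of the planar 3-vortex problem. The cluster spins fast, so its quadrupole moment averages to zero, except for a contribution from each excursion around the loop. The strain in which the cluster sits permits two kinds of excursion, whose contributions are opposite, and we may choose between them freely. The strain is modulated by the passage of $z_N$ overhead. By choosing in step with this modulation we transfer energy steadily between the cluster and the parents.

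\section{The cluster and the row}

Two coefficients have to be nonzero. One, $\sigma$, measures the modulation of the strain, and the other, $m$, the contribution of an excursion.

The symplectic form is the sum of that of the parents and that of $\xi=(\xi_1,\xi_2,\xi_3)$, where $\sum\Gamma_k\xi_k=0$. Put
$$
H_3=-\sum_{k<l\leqslant3}\Gamma_k\Gamma_l\log|\xi_k-\xi_l|,\qquad I=\sum\Gamma_k|\xi_k|^2,\qquad q=\sum\Gamma_k\xi_k^2,
$$
and let $K$ be the Hamiltonian (\ref{motion}) of the parents. Taylor expansion gives
\begin{equation}\label{split}
H=H_3+K+H_1,\qquad H_1=\RE(Sq)+O(I^{3/2}),
\end{equation}
where the {\it strain\/} is
$$
S=\frac{\Gamma_0}{24}+\frac18\sum_{l\geqslant4}\Gamma_l\csc^2\frac{z_l-z_0}2 .
$$
By (\ref{green}), $H_1$ and $K+\frac12\Gamma_N\Gamma_RY$ are real parts of holomorphic functions of $(\xi,\zeta,e^{iZ})$ near the origin. At the origin $S$ takes a value $S_0>0$.

We begin with the row. Let $\eta=e^{-Y}$ and $\nu=\Gamma/2$. On vectors $\zeta$ of weighted mean zero, with the norm $|\zeta|^2=\sum\Gamma_k|\zeta_k|^2$, the operator
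$$
(A\zeta)_k=\sum_{l\in R,\,l\neq k}\Gamma_l\,\frac{\zeta_k-\zeta_l}{4\sin^2((a_k-a_l)/2)}
$$
is real, symmetric and positive definite. Let $g$ be the vector $(\Gamma_Ne^{-ia_k})_{k\in R}$ minus its weighted mean. Expanding (\ref{motion}),
$$
\dot{\overline\zeta}=iA\zeta+e^{iZ}g+O(|\zeta|^2+\eta^2+I),\qquad\dot Z=-\nu+O(\eta).
$$
With $\tilde g=i(A^2+\nu^2)^{-1}g$, the function $\zeta^\circ(X)=A\tilde ge^{iX}+\nu\,\overline{\tilde ge^{iX}}$ solves
$$
-\nu\,\frac d{dX}\overline{\zeta^\circ}=iA\zeta^\circ+e^{iX}g .
$$
We measure the departure from this forced response by real vectors $v_\pm$:
$$
\zeta=\eta\bigl(\zeta^\circ(X)+e^{-i\pi/4}v_++e^{i\pi/4}v_-\bigr).
$$
For $|v_\pm|\leqslant1$ we then have
\begin{equation}\label{row}
\dot v_\pm=\pm Av_\pm+O(\eta+I/\eta),\qquad\dot X=-\nu+O(\eta),\qquad\dot Y=O(\eta),
\end{equation}
\begin{equation}\label{K}
K=K_0-\tfrac12\Gamma_N\Gamma_RY+O(\eta),\qquad K_0\text{ constant}.
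\end{equation}

Next, $8(S-S_0)=-4\Gamma_Ne^{iZ}-T\zeta+O(\eta^2)$, where
$$
T\zeta=\sum_{l\in R,\,l\neq0}\Gamma_l\,\frac{\cos(a_l/2)}{\sin^3(a_l/2)}\,(\zeta_l-\zeta_0).
$$
Define $\sigma=4\Gamma_N+T(A+\nu)\tilde g$. Then $\RE\bigl(4\Gamma_Ne^{iX}+T\zeta^\circ\bigr)=\RE(\sigma e^{iX})$. Differentiating along the flow of $K$, we find that $D=\{S,K\}$ is $O(\eta)$ and that
\begin{equation}\label{D}
\RE D=\eta\bigl(d(X)+O(|v_+|+|v_-|+\eta)\bigr),\qquad d(X)=\frac\nu8\RE(i\sigma e^{iX}).
\end{equation}

\begin{Lemma}\label{sigma}
The coefficient $\sigma$ is a real-analytic function of the vorticities, and is nonzero when they are identical.
\end{Lemma}

\begin{proof}
As $A$ is invertible, the $a_k$ are analytic by the implicit function theorem, and so is $\sigma$. For $N=4$ we have $\sigma=4\Gamma_4$. Let $N\geqslant5$ and let all vorticities be $1$, so that $\Gamma_0=3$.

By uniqueness the equilibrium is symmetric under $a\mapsto-a$. The operator $A$ commutes with this reflection, and $T$ annihilates even vectors. So only the odd part $-i\sin a$ of $g$ contributes to $\sigma$. The identity
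$$
\frac{e^{ia_k}-e^{ia_l}}{4\sin^2((a_k-a_l)/2)}=\frac{e^{ia_k}}2\Bigl(1+i\cot\frac{a_k-a_l}2\Bigr)
$$
and the equations of equilibrium give $(Ae^{ia})_k=\frac12(\Gamma_R-\Gamma_k)e^{ia_k}$. Since $\sin a_0=0$, the vector $\sin a$ is an eigenvector of $A$, with eigenvalue $\mu_1=(\Gamma_R-1)/2$. Therefore
$$
\sigma=4+2\,\frac{\mu_1+\nu}{\mu_1^2+\nu^2}\sum_{l\in R,\,l\neq0}\cot^2\frac{a_l}2>0 .\qedhere
$$
\end{proof}

We turn to the cluster, moving for the moment under $H_3$ alone. The function $h=H_3+\frac L2\log I$ is invariant under rotations and dilations, so it lives on the sphere of shapes $s$, whose equator consists of the collinear shapes. Shapes move along the level sets of $h$, and $h\to+\infty$ at the 3 binary collisions. The critical points of $h$ are the relative equilibria, which rotate with angular velocity $L/I$. They are 2 equilateral minima and 3 nondegenerate saddles $s^{(1)},s^{(2)},s^{(3)}$. The saddle $s^{(k)}$ minimizes $h$ on the arc of the equator where the $k$th vortex lies between the others \cite{Aref79}, \cite{Roberts}.

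If $\Gamma_1<\Gamma_2$, then $h(s^{(1)})>h(s^{(2)})$. Indeed, realize $s^{(1)}$ by placing vortices $3,1,2$ at $-b,-b_1,b_2$, where $\Gamma_1b_1=\Gamma_2b_2$, so that $b>b_1>b_2>0$. Reflecting vortices $1,2$ about the origin preserves $I$, puts vortex $2$ in the middle, and lowers $H_3$ by
$$
2\Gamma_3\bigl(\Gamma_1\operatorname{artanh}(b_1/b)-\Gamma_2\operatorname{artanh}(b_2/b)\bigr).
$$
This is positive because $x^{-1}\operatorname{artanh}x$ is increasing.

So for $\Gamma_1<\Gamma_2<\Gamma_3$ the highest saddle is $s^{(1)}$, and $\{h>h(s^{(1)})\}$ consists of 3 discs, one around each collision. The disc around the collision of $1$ and $2$ is bounded by an orbit homoclinic to $s^{(1)}$, which we call {\it the loop}.

For identical vortices this disc is bounded by two orbits joining $s^{(1)}$ and $s^{(2)}$. They are exchanged by swapping the labels $1,2$, which is a symmetry of the full $N$-vortex problem and fixes no shape on them. In this case we pass to the quotient by the swap, where the two orbits become a single homoclinic loop.

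The function
$$
j=\{q,h\}=\{q,H_3\}-2iLq/I
$$
is invariant under dilations, is multiplied by $e^{2i\phi}$ under rotation through $\phi$, and vanishes at relative equilibria. Hence the {\it Melnikov integral}
$$
m=\int_{-\infty}^\infty j\,dt,
$$
taken along a motion with $I=1$ whose shape describes the loop, converges absolutely. It is well defined up to a factor of modulus $1$.

\begin{Lemma}\label{melnikov}
For identical vortices $m\neq0$. On the cone $\Gamma_1<\Gamma_2<\Gamma_3$ the function $|m|^2$ is real-analytic and not identically zero.
\end{Lemma}

\begin{proof}
Let the vorticities be $1$. Write $\xi_k=P\varpi^k+Q\varpi^{-k}$ with $\varpi=e^{2\pi i/3}$, and $W=P^3-Q^3$. Then $I=3(|P|^2+|Q|^2)$, $q=6PQ$, $H_3=-\log|W|+{\rm const}$, and
$$
\dot P=i\overline P^2/\overline W,\qquad\dot Q=-i\overline Q^2/\overline W .
$$
A dilation multiplies $m$ by a positive number, so we may take $I=3=L$. The saddles are at $P^3=-Q^3$, so $|W|^2=1/2$ on the loop. Put
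$$
n=|P|^2-|Q|^2,\qquad\rho=\sqrt{1-n^2},\qquad q=3\rho e^{i\psi}.
$$
The relation $|W|^2=1/2$ says that $8\RE(P^3\overline Q^3)=3n^2-1$, and the equations of motion give $\dot n=-8\IM(P^3\overline Q^3)$. Hence
$$
\dot n^2=n^2(3-6n^2-n^4),\qquad\dot\psi=5-\rho^2-2\rho^{-2}.
$$
With suitable origins of $t$ and $\psi$,
$$
n^{-2}=1+\frac2{\sqrt3}\cosh(2\sqrt3\,t),
$$
and $\psi$ is odd. In particular $\rho^2>1/2$ and $0<\dot\psi\leqslant2$.

In $\int(\dot q-2iq)\,dt$ we may replace $\dot q$ by the derivative of $3e^{i\psi}$, since $\rho\to1$ at both ends. The integral becomes $-12i\int_0^\infty w\cos\psi\,dt$, where
$$
w=\rho-\frac{\dot\psi}2=n^4\,\frac{\rho^2+4\rho+2}{2\rho^2(1+\rho)^2},\qquad\frac78n^4\leqslant w\leqslant2n^4 .
$$
On $[0,\pi/4]$ we have $\cos\psi\geqslant0$. On $[0,1/4]$ we have $n^2>1/3$ and $\cos\psi>7/8$. Everywhere $n^4\leqslant3e^{-4\sqrt3\,t}$. Therefore
$$
\int_0^\infty w\cos\psi\,dt\geqslant\frac14\cdot\frac19\cdot\Bigl(\frac78\Bigr)^2-\frac{\sqrt3}2e^{-\sqrt3\,\pi}>\frac1{50}-\frac1{200}>0 .
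$$

On the cone, the saddle, its exponent $\lambda_0$ and its local invariant manifolds depend analytically on the vorticities. On each tail of the loop, $j$ is $e^{2iLt}$ times a power series in $e^{-\lambda_0|t|}$ without constant term, which converges uniformly for nearby complex vorticities. So $|m|^2$ is analytic.

Finally let the vorticities tend to $(1,1,1)$ along a segment in the cone. Take $t=0$ when the loop crosses the equator, with $\xi(0)$ real. Then $\xi(-t)=\overline{\xi(t)}$, so $m=2i\IM\int_0^\infty j\,dt$. The half-loop $t>0$ converges to an orbit of the identical problem running from $s^{(2)}$ to $s^{(1)}$. Let $\psi_1$ be the continuous determination of $\arg q$ at the moment when it crosses a fixed transversal at the middle of that orbit.

Near a saddle, $|j|$ is bounded by a constant times the distance to it. So the time spent within distance $\delta$ of the saddles contributes $O(\delta)$ to the integral, uniformly in the vorticities. It follows that
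$$
\int_0^\infty j\,dt=m_0e^{i\psi_1}+o(1),
$$
where $m_0\neq0$ is the Melnikov integral of the identical problem. Now $\psi_1$ varies continuously and tends to $+\infty$, because the half-loop lingers longer and longer near $s^{(2)}$, where $\arg q$ increases at a rate close to $2L$. Hence $m\neq0$ at some points of the segment.
\end{proof}

By Lemmas \ref{sigma} and \ref{melnikov}, $m\sigma\neq0$ for identical vorticities and on an open dense subset of full measure of the cone $\Gamma_1<\cdots<\Gamma_N$. These are the vorticities for which we prove Theorem~\ref{main}.

\section{Steering}

Fix such vorticities and the energy $E$. The {\it slow variables\/} are
$$
p=(v_+,v_-,X,Y,t),\qquad|v_\pm|\leqslant1,\quad Y\geqslant Y_*-3,
$$
with $X$ lifted to $\R$. The symbol $o(1)$ denotes a quantity that tends uniformly to $0$ as $Y_*\to\infty$, all other constants being fixed.

For shapes $s$ near the loop choose, smoothly in $s$, a configuration $\hat\xi(s)$ with $I=1$. This is possible because a circle bundle over an annulus is trivial. Write $\xi=\sqrt Ie^{i\phi}\hat\xi(s)$. The remainders in (\ref{split})--(\ref{D}) come from analytic functions of $\xi,\zeta,e^{iZ}$, so they keep their orders when differentiated with respect to $\log I,s,\phi,p$.

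Let $h_*$ be the value of $h$ on the loop, and from now on write $h$ for $h-h_*$. Define a function of $p$ by
$$
\epsilon=\exp\frac{2(K+h_*-E)}L .
$$
The equation $H=E$ reads $I=\epsilon\exp(2(h+H_1)/L)$, and determines
$$
I=\epsilon e^{2h/L}(1+O(\epsilon))
$$
as a function of $(s,\phi,p)$. These will be our coordinates on the energy level, modulo translations. By (\ref{K}),
\begin{equation}\label{eps}
\log\epsilon=-\beta Y+{\rm const}+O(\eta).
\end{equation}
If $N\geqslant5$, then $\Gamma_N\Gamma_R>\Gamma_N\Gamma_0\geqslant\Gamma_0^2/3\geqslant L$, so $\beta>1$ and $I/\eta=o(1)$. If $N=4$ there are no $v_\pm$. In either case (\ref{row}) becomes
\begin{equation}\label{F}
\dot p=F(p)+o(1),\qquad F(p)=(Av_+,-Av_-,-\nu,0,1).
\end{equation}
By (\ref{split}) and $\{h,H_1\}=-\{H_1,h\}$, the cluster obeys
\begin{equation}\label{fast}
I\dot s=V(s)+O(\epsilon),\qquad I\dot\phi=\Omega(s)+O(\epsilon),\qquad\dot h=-\RE(Sj)+O(\sqrt\epsilon).
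\end{equation}
Here $V,\Omega$ describe the planar motion with $I=1$, and $\Omega=L$ at the saddle.

By Morse's lemma there are coordinates at the saddle in which $h=s_1s_2$, the loop leaving along the positive $s_1$-axis and returning along the positive $s_2$-axis. In them $V$ is a positive function times $s_1\partial_1-s_2\partial_2$. On a strip along the loop choose a function $\tau$ with $V\tau>0$, equal to $\log s_1$ on the outgoing end and to $-\log s_2$ on the incoming end. Then $(\tau,h)$ are coordinates on the strip, whose two ends overlap near the saddle.

On the loop let $\lambda(\tau)=V\tau=\lambda_0+O(e^{-|\tau|})$, and put
$$
\chi(\tau)=\int_0^\tau\frac{2\Omega}\lambda\,d\tau=\omega\tau+\chi_\pm+O(e^{-|\tau|})\quad(\tau\to\pm\infty),\qquad\omega=\frac{2L}{\lambda_0}.
$$
The integral of $e^{i\chi}j(\hat\xi)/\lambda$ along the loop is $m$. So for a suitable constant $\theta_0$,
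$$
J(\tau)=\frac{e^{i(\chi-\theta_0)}j(\hat\xi)}{|m|\lambda}\quad\text{satisfies}\quad J=O(e^{-|\tau|}),\qquad\int_{-\infty}^\infty J\,d\tau=i .
$$
We replace $h,\phi$ by
$$
u=\frac h{\epsilon|Sm|},\qquad\theta=2\phi+\arg S-\chi(\tau)+\theta_0\in\R .
$$

Let $\Sigma$ be the section $s_1=s_2>0$. A point of $\Sigma$ has the two values $\tau=\pm\frac12\log h$. We define $\theta$ on $\Sigma$ by the outgoing one, $\frac12\log h$. An {\it excursion\/} is a piece of trajectory that goes from $\Sigma$ once around the loop and back to $\Sigma$. Primes denote values at its end. We also put
$$
b(p)=\chi_+-\chi_--\omega\log(\epsilon|Sm|),\qquad\alpha=\theta+\omega\log u-b(p),
$$
$$
\varrho(p)=\frac{\epsilon|\log\epsilon|}{\lambda_0},\qquad K^\sharp=K+\RE\frac{IDq}{2iL}.
$$
The first and second derivatives of $b$ and $\log\varrho$ are bounded.

\begin{Lemma}\label{return}
Let $0<u_0<u_1$ and let $Y_*$ be large. Every point of $\Sigma$ with $|v_\pm|\leqslant1/2$, $Y\geqslant Y_*-2$ and $u,\,u+\sin\theta\in[u_0,u_1]$ begins an excursion, and
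\begin{equation}\label{map}
u'=u+\sin\theta+o(1),\qquad\alpha'=\theta+o(1),\qquad p'=p+\varrho\,\bigl(F(p)+o(1)\bigr).
\end{equation}
The remainders are $o(1)$ together with their first derivatives in $(u,\theta,p)$. Moreover
\begin{equation}\label{gain}
(K^\sharp)'-K^\sharp=\frac{|m|\epsilon^2}{2L}\bigl(\RE(De^{i\theta})+\eta\,o(1)\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
We work where $|u|\leqslant C$ and $|\tau|\leqslant\frac12|\log\epsilon|+C$. Until (\ref{map}) is proved, all estimates include first derivatives in $(u,\theta,p)$ at fixed $\tau$.

On the outgoing end $s=(e^\tau,he^{-\tau})$, and similarly on the incoming end. Thus $s$ differs from the point of the loop with the same $\tau$ by $O(\epsilon e^{|\tau|})=O(\sqrt\epsilon)$. Likewise the term $O(\epsilon)$ in $I\dot s$ contributes $O(\epsilon e^{|\tau|})$ to $I\dot\tau$. So $\epsilon\dot\tau=\lambda(\tau)+O(\sqrt\epsilon)$, and we may take $\tau$ as the independent variable. By the definitions of $\theta$ and $J$,
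\begin{equation}\label{Sj}
Sj\,dt=\epsilon|Sm|\bigl(e^{i\theta}J(\tau)+O(\sqrt\epsilon)\bigr)\,d\tau,
\end{equation}
and (\ref{F}), (\ref{fast}) become
$$
\frac{du}{d\tau}=-\RE(e^{i\theta}J)+O(\sqrt\epsilon),\qquad
\frac{d\theta}{d\tau}=O(\sqrt\epsilon),\qquad
\frac{dp}{d\tau}=\frac\epsilon{\lambda}\bigl(F(p)+o(1)\bigr).
$$

The range of $\tau$ has length $|\log\epsilon|+O(1)$. The Jacobian of the right-hand side is $O(e^{-|\tau|}+\sqrt\epsilon)$, whose integral over this range is bounded. By Gronwall's inequality the solution has bounded derivatives with respect to its initial data. Integrating, we find that $\theta$ changes by $O(\sqrt\epsilon\,|\log\epsilon|)$ and $p$ by $O(\varrho)$. Up to the first of these errors, $u$ changes by $-\RE(ie^{i\theta})=\sin\theta$.

The excursion starts at $\tau=\frac12\log h$ and ends at the solution of $\tau=-\frac12\log(\epsilon|Sm|u)$. Near the end $u$ is bounded away from $0$ and $du/d\tau=O(\sqrt\epsilon)$. So this solution exists, is transversal, and has bounded derivatives. The integral of $d\tau/\lambda$ is $|\log\epsilon|/\lambda_0+O(1)$. This proves the formulae for $u'$ and $p'$.

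On arrival we pass from the incoming to the outgoing value of $\tau$, which increases $\theta$ by
$$
\chi(-\tfrac12\log h')-\chi(\tfrac12\log h')=-\omega\log u'+b(p')+O(\sqrt\epsilon).
$$
This is the formula for $\alpha'$.

For (\ref{gain}), observe that $\zeta$ and $e^{iZ}$ move with speed $O(\eta)$ under the flow of $K$. Hence
$$
\dot K=-\{H_1,K\}=-\RE(Dq)+O(\eta\epsilon^{3/2}).
$$
Since $\{q,H_1\}=O(\epsilon)$, the definition of $j$ gives
$$
q=\frac I{2iL}(\dot q-j)+O(\epsilon^2).
$$
Also $\dot I=O(\epsilon)$ and $\dot D=O(\eta)$. Therefore
$$
\dot K^\sharp=\RE\frac{IDj}{2iL}+O(\eta\epsilon^{3/2}).
$$
During the excursion, which lasts $O(\varrho)$, the quantity $ID/S$ varies by $\epsilon\eta\,o(1)$. Integrating with the help of (\ref{Sj}), and using $|S|/S=1+O(\eta)$, we obtain (\ref{gain}).
\end{proof}

By (\ref{map}), an excursion from small $u$ to small $u'$ must have $\theta$ near a multiple $\pi n$ of $\pi$. By (\ref{gain}), the parity of $n$ decides the sign of the energy exchanged. We now show that this parity can be chosen at will, while the unstable coordinate $v_+$ of the row is kept small.

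Use $(\theta,\alpha,p)$ as coordinates on $\Sigma$, so that
$$
u=\exp\frac{\alpha-\theta+b(p)}\omega .
$$
Write $p=(v_+,r)$ with $r=(v_-,X,Y,t)$. Distances are measured in the maximum of the norms of these components, the component $Y$ being multiplied by a weight $\Lambda\geqslant1$. Let $\mu>0$ satisfy $A\geqslant4\mu$; if $N=4$, take $\mu=1$ and omit $v_\pm$ in what follows. The constants are chosen in the order: $\Lambda$ large, $\delta$ small, $\kappa$ much smaller than $\delta$, $Y_*$ large. The letter $C$ denotes constants independent of all four.

A {\it sheet of index\/} $n\in\Z$ is the graph $(\alpha,r)=G(\theta,v_+)$ of a $1$-Lipschitz map $G$ over the box
$$
|\theta-\pi n|\leqslant\delta,\qquad|v_+|\leqslant\delta,
$$
on which $|v_-|\leqslant\delta$ and $\kappa e^{-9/\omega}\leqslant u\leqslant\kappa$. Its {\it center\/} is the point over $(\pi n,0)$, and hats denote values at the center. Every point of a sheet is within $\delta$ of the center.

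\begin{Lemma}\label{sheet}
Given a sheet with $\hat Y\geqslant Y_*-1$ and a parity, there is a sheet with index of that parity, all of whose points are ends of excursions beginning on the given sheet.
\end{Lemma}

\begin{proof}
Let $n$ be the given index. Choose $n'$ of the required parity such that
\begin{equation}\label{choice}
1\leqslant\pi(n'-n)-b(\hat p)+\omega\log\kappa\leqslant2\pi+1 .
\end{equation}
Let $\mathcal Q$ be the convex set of $(\alpha,\theta',p)$ within distance $\delta$ of $(\hat\alpha,\pi n',\hat p)$. We first solve for $\theta$ on $\mathcal Q$.

Apply Lemma~\ref{return} with $u_0=\kappa e^{-10/\omega}$ and $u_1=\kappa e^{1/\omega}$. It gives
$$
\theta'=\theta-\omega\log(u+\sin\theta)+b(p)+o(1).
$$
Fix $(\alpha,p)$. The values of $\theta$ with $|\theta-\pi n|\leqslant\delta$ and $u+\sin\theta\in[u_0,u_1]$ form an interval within $C\kappa$ of $\pi n$. On this interval $|\partial\theta'/\partial\theta|\geqslant1/(C\kappa)$, while the derivatives of $\theta'$ in $\alpha,p$ are at most $C$. By (\ref{choice}), $\theta'$ takes there every value within $\delta$ of $\pi n'$, and does so with $\kappa e^{-9/\omega}\leqslant u'\leqslant\kappa$. So on $\mathcal Q$ we have
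$$
\theta=\Theta(\alpha,\theta',p),\qquad|\Theta-\pi n|\leqslant C\kappa\leqslant\delta,
$$
and both $\Theta$ and $\alpha'=\Theta+o(1)$ are $\frac12$-Lipschitz.

Next write the last formula of (\ref{map}) as
$$
p'=p+\hat\varrho\,(F(p)+e),\qquad e=(\varrho/\hat\varrho-1)F(p)+o(1).
$$
By (\ref{eps}), $\varrho/\hat\varrho$ is within $C\delta$ of $1$ and has Lipschitz constant at most $C/\Lambda+o(1)$. Hence $e$ is $\mu$-Lipschitz on $\mathcal Q$, and its components $e_\pm$ along $v_\pm$ satisfy $|e_\pm|\leqslant C\delta^2+o(1)\leqslant\mu\delta$. Put $x=\mu\hat\varrho$, which is $o(1)$.

Given $(\theta',v_+')$ in the box of index $n'$, consider the map
$$
(\theta,v_+)\mapsto\bigl(\Theta,\ (1+\hat\varrho A)^{-1}(v_+'-\hat\varrho e_+)\bigr),
$$
evaluated at $(\alpha,r)=G(\theta,v_+)$. Since $\|(1+\hat\varrho A)^{-1}\|\leqslant(1+4x)^{-1}$, it is a contraction of the box of index $n$ into itself. Its fixed point begins an excursion that ends over $(\theta',v_+')$. This defines a graph $(\alpha',r')=G'(\theta',v_+')$. On it $u'$ lies in the required range, and $|v_-'|\leqslant(1-4x)\delta+x\delta\leqslant\delta$.

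It remains to see that $G'$ is $1$-Lipschitz. For two of these excursions let $\Delta$ denote differences, and put
$$
U=\max(|\Delta\theta|,|\Delta v_+|),\qquad U'=\max(|\Delta\theta'|,|\Delta v_+'|).
$$
As $G$ is $1$-Lipschitz, the distance between the corresponding points of $\mathcal Q$ is at most $M=\max(U,U')$. Thus
$$
|\Delta\theta|\leqslant\frac M2,\qquad|\Delta v_+|\leqslant\frac{U'+xM}{1+4x},\qquad\text{so}\qquad U\leqslant\frac{1+x}{1+4x}\,M .
$$
This forces $M=U'$. Consequently $|\Delta\alpha'|\leqslant U'/2$. Since $\|1-\hat\varrho A\|\leqslant1$, we also have
$$
|\Delta r'|\leqslant U+xU'\leqslant\Bigl(\frac{1+x}{1+4x}+x\Bigr)U'\leqslant U' .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with the sheet $\mathcal S_0$ of index $0$ on which $r=(0,0,f(0),0)$ and $\alpha$ is constant, with $\hat u=\kappa e^{-4/\omega}$. Given $\mathcal S_k$, with center values $\hat X,\hat Y,\hat t$, use Lemma~\ref{sheet} to construct $\mathcal S_{k+1}$ with an index $n$ such that
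\begin{equation}\label{rule}
(-1)^n\,d(\hat X)\,\bigl(f(\hat t)-\hat Y\bigr)\leqslant0 .
\end{equation}
Every point of $\mathcal S_k$ is the end of a trajectory that passes through $\mathcal S_0,\ldots,\mathcal S_k$ in turn. We claim that $|Y-f|<1$ along each such trajectory. This gives $\hat Y\geqslant Y_*-1$, so that the construction never stops.

Call a {\it block\/} a run of consecutive excursions during which $X$ decreases by $2\pi+o(1)$. A block lasts $2\pi/\nu+o(1)$, and $Y$ and $f$ change during it by $o(1)$. Suppose $\frac12\leqslant f-Y\leqslant1$ throughout a block. For each of its excursions, the center used in (\ref{rule}) is within $\delta+o(1)$ of the trajectory in $X,Y,t$. So $f(\hat t)>\hat Y$, and $(-1)^nd(X)\leqslant-|d(X)|+C\delta$. On a sheet $|v_\pm|$ and $|\theta-\pi n|$ are at most $\delta$. By (\ref{D}) and (\ref{gain}), the excursion therefore lowers $K^\sharp$ by at least
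$$
\frac{|m|\epsilon^2\eta}{2L}\bigl(|d(X)|-C\delta\bigr).
$$
It lowers $X$ by $\nu\varrho(1+o(1))$. The total over the block is a Riemann sum, and $\int_0^{2\pi}|d|\,dX=\nu|\sigma|/2>0$. For $\delta$ small the block thus lowers $K^\sharp$ by at least a positive constant times $\epsilon\eta/|\log\epsilon|$.

By (\ref{K}),
$$
Y^\sharp=\frac{2(K_0-K^\sharp)}{\Gamma_N\Gamma_R}=Y+o(1).
$$
By (\ref{eps}), the block raises $Y^\sharp$ by at least $c_1e^{-(1+\beta)Y}/Y$, with $c_1>0$ independent of $f$. If $c$ in (\ref{slow}) is small enough, this exceeds the change of $f$. So $f-Y^\sharp$ decreases over the block.

Now suppose that $|f-Y|$ first reaches $1$ at time $t_2$, with $f-Y=1$. Let $t_1$ be the last earlier time at which $f-Y=\frac12$. Cut $[t_1,t_2]$ into blocks and two leftover pieces of bounded duration. On the leftover pieces $f-Y$ changes by $o(1)$. Hence $f-Y\leqslant\frac12+o(1)$ at $t_2$, a contradiction. The case $f-Y=-1$ is the same with the signs reversed. The claim follows.

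The points of $\mathcal S_0$ whose trajectories pass through $\mathcal S_1,\ldots,\mathcal S_k$ form a decreasing sequence of nonempty compact sets. A point of their intersection gives a motion of energy $E$ that passes through all the sheets, with $|Y-f|<1$. On a bounded interval of time $Y$ is bounded, so the durations of the excursions are bounded below. The excursions therefore fill all of $t\geqslant0$. Finally $v_\pm$ stay bounded, so $\zeta=O(e^{-Y})$. The shape of the cluster stays near the loop, so its mutual distances are comparable to $\sqrt\epsilon$, hence to $e^{-\beta Y/2}$.
\end{proof}

\begin{Remark}
The choice of $Y_*$ served only to make $\eta$, $\epsilon$ and, for $N\geqslant5$, $\epsilon/\eta$ small. Raising $E$ lowers $\epsilon$ and leaves $\eta$ alone, so one $Y_*$ works for all large $E$, with $c$ depending on $E$. Thus the parents may start at a fixed height, and however tight we require the initial splitting to be, some splitting drives them infinitely far apart.
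\end{Remark}

\begin{Remark}
The end of the proof of Lemma~\ref{melnikov} shows that $m$ does vanish for some vorticities, arbitrarily close to the identical ones. Other loops and other triples are then available, and it seems likely that escape is possible for all positive vorticities when $N\geqslant4$. We have not proved this. Nor have we determined the largest possible coefficient of $\log t$, for which Theorems \ref{main} and \ref{upper} give a lower and an upper bound.
\end{Remark}

\end{document}
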